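# Valid Inference Needs Transparent Privacy

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Gong (2022) argued that an analyst of privatized data recovers the correct posterior, for every likelihood and every release, only by knowing the privacy mechanism. This article corrects that theorem and derives the corrected conclusion from much weaker requirements. One likelihood suffices, and the analyst's answers need only be unbiased on average over releases as the prior varies. Under bounded likelihood ratios, and hence under pure differential privacy, it even suffices that the 95% interval for a single estimand never undercovers. We show that this last implication fails without some such condition, and we determine exactly when the supposed mechanism must equal the true one. We then allow arbitrary analysts. If the scale of standard additive noise on unrestricted data is secret, an unbiased analyst must ignore the release. If a bias of $\delta$ is tolerated in the normal mean model, the optimal added error is of the order of the uncertainty in the noise variance divided by $\delta$.

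---

## Media Summary

An analyst who does not know how data were privatized may hope to be safe by assuming more noise than was added. This article shows that such caution does not make Bayesian conclusions reliably valid, and it measures the accuracy lost when the noise level is kept secret.

---

## 1. Introduction

Differential privacy lets a curator publish the privacy mechanism without weakening the guarantee (Dwork et al., 2006). Theorem 1 of Gong (2022) is the formal case for doing so. The curator uses a mechanism $p$, and the analyst supposes a mechanism $q$. The theorem asserts that the analyst's posterior expectations are correct for all likelihoods, releases and bounded estimands only if $q=p$.

Few analysts insist on the exact posterior for every release. Most would settle for estimates that are right on average, or for intervals that cover at least as often as advertised. An analyst who does not know the mechanism may also discard data, or average over the candidates, instead of guessing one. Transparency is necessary in a practical sense only if these routes are closed too.

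This article examines them. Section 3 shows that the original assertion needs a correction. Section 4 proves the corrected conclusion from unbiasedness alone, and from the coverage of one interval at one level. Section 5 treats arbitrary analysts and finds the optimal trade-off between bias and accuracy when the noise scale is withheld.

Both of our criteria have a history. Monahan and Boos (1992) judge a likelihood by the coverage of its credible sets under every prior. Geweke (2004) checks that posteriors average to the prior. A correct posterior given a statistic of the data is known to pass checks of this kind (Modrák et al., 2023, Theorem 7), and our concern is the converse. For binary outcomes, Gneiting and Ranjan (2013) deduce calibration from exact coverage at all levels. Lemos et al. (2023) certify a posterior by exact coverage of all regions in a data-dependent family. In the related problem of label shift, Garg et al. (2020) prove that calibration suffices for consistency and give an example suggesting that it is necessary. Completeness of the Laplace and discrete Laplace mechanisms appears in Calmon et al. (2025) and Hillebrand et al. (2026).

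## 2. Exact Answers and Valid Answers

The confidential data $s$ and the release $y$ lie in standard Borel spaces with $\sigma$-finite base measures $\nu(ds)$ and $dy$. The parameter $\beta\in\mathbb R^d$ has an atomless prior $\pi_0$, and $s$ has density $\mathcal L(\beta;s)$. All densities are jointly measurable. The true and the supposed likelihoods of the release are

$$f_\beta(y)=\int p(y\mid s)\mathcal L(\beta;s)\,\nu(ds),\qquad g_\beta(y)=\int q(y\mid s)\mathcal L(\beta;s)\,\nu(ds).$$

We assume that $m(y)=\int g_\beta(y)\pi_0(d\beta)$ is positive almost everywhere. The analyst who supposes $q$ reports

$$Q_y(d\beta)=g_\beta(y)\,\pi_0(d\beta)/m(y). \tag{2.1}$$

More generally, an *analyst* is any rule, possibly randomized, that turns the release into a probability measure $Q$ for $\beta$. Write $Q\varphi=\int\varphi\,dQ$. If the prior is changed to one proportional to $w\pi_0$, with $w\ge0$ bounded, the analyst reports $Q^w=wQ/Qw$. For (2.1) this is Bayes' rule under the new prior. The symbols $P^w$ and $E^w$ refer to that prior and the *true* mechanism, and $P$ and $E$ to the case $w=1$.

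**Definition 1 (Bias).** *The bias of an analyst is*

$$\sup\left\{\,\left|E^w(Q^wh)-E^wh(\beta)\right| \;:\; \tfrac12\le w\le\tfrac32,\ |h|\le1\right\}.$$

*The analyst is unbiased if it is zero.*

**Definition 2 (Coverage).** *Fix $\alpha\in(0,1)$ and one real estimand $h_0(\beta)$ whose law under $\pi_0$ is atomless. The analyst covers if, for every $w$, the interval between the $\alpha/2$ and $1-\alpha/2$ quantiles of $h_0$ under $Q^w$ contains $h_0(\beta)$ with $P^w$-probability at least $1-\alpha$.*

An exact posterior stays exact when the prior is reweighted. Gong's hypothesis, imposed for just one likelihood, therefore implies both properties.

**Definition 3 (Completeness).** *A family of densities $k(z\mid x)$ is complete if the only $c\ge0$ with $\int c(z)k(z\mid x)\,dz=1$ for almost every $x$ is $c=1$ almost everywhere.*

We apply this to $\mathcal L$, $q$ and $g$. It follows from completeness in the classical sense, so it holds for a full exponential family in $s$ when $\pi_0$ has a density. It implies that a bounded function $u$ with mean zero under almost every member must vanish: take $c=1+\theta u$ with $\theta$ small.

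## 3. What a Wrong Mechanism Can Still Get Right

Let $s$ be a count, let $\rho$ be a Laplace density, and put

$$q(y\mid s)=\rho(y-s),\qquad p(y\mid s)=\left(1+\tfrac12\sin2\pi y\right)\rho(y-s).$$

Since $s$ is an integer and $\rho$ is even, $p$ integrates to one. The two mechanisms are different, yet the extra factor cancels from Bayes' rule. They give the same posterior for every model and release, so Theorem 1 of Gong (2022) is false as stated. Its proof treats a proportionality constant as free of the release, whereas it may depend on $y$.

What exact agreement yields is $f_\beta=c(y)g_\beta$, and hence $p=c(y)q$ when $\mathcal L$ is complete. This is the freedom familiar from the likelihood principle (Birnbaum, 1962).

Validity leaves a second freedom. An analyst may ignore part of the release, and then needs no knowledge of how that part was produced. Let $\mathcal T$ be the $\sigma$-field generated by $y\mapsto Q_y$ and the null sets. It records what the analyst uses. The most that validity could imply is that the two likelihoods are proportional on $\mathcal T$: for some $\mathcal T$-measurable $c\ge0$ and every $A\in\mathcal T$,

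$$\int_A f_\beta(y)\,dy=\int_A c(y)g_\beta(y)\,dy\qquad\text{for $\pi_0$-almost every }\beta. \tag{3.1}$$

## 4. Valid Analysis and Transparent Privacy

### 4.1. Unbiased Analysts Are Calibrated

**Proposition 1.** *An arbitrary analyst is unbiased if and only if*

$$P(\beta\in\cdot\mid Q)=Q\quad\text{almost surely}. \tag{4.1}$$

*Such an analyst also covers.*

*Proof.* Under (4.1), Bayes' formula gives $P^w(\beta\in\cdot\mid Q)=Q^w$. Unbiasedness and coverage follow by conditioning on $Q$.

Conversely, let $|\varphi|\le1$, let $\psi$ be bounded, and take $w=1+t\varphi$ and $h=\psi/w$ with $|t|\le\frac12$. Inside expectations, $\varphi$ stands for $\varphi(\beta)$. Unbiasedness reads

$$E\left[\frac{(1+t\varphi)\,Q\psi}{1+tQ\varphi}\right]=E\psi .$$

Subtract the case $t=0$ and expand in powers of $t$. For all $k\ge0$, and by scaling for all bounded $\varphi$,

$$E\left[(\varphi-Q\varphi)(Q\varphi)^k\,Q\psi\right]=0. \tag{4.2}$$

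In particular $E[(\varphi-Q\varphi)(Q\varphi)^k]=0$. Replace $\varphi$ by $\varphi+u\psi$ in this identity and read off the coefficient of $u$:

$$E\left[(\psi-Q\psi)(Q\varphi)^k\right]+k\,E\left[(\varphi-Q\varphi)(Q\varphi)^{k-1}Q\psi\right]=0 .$$

The second term vanishes by (4.2), so $E[(\psi-Q\psi)e^{iQ\varphi}]=0$. Let $\varphi$ range over the span of any bounded $\varphi_1,\dots,\varphi_n$. By uniqueness of Fourier transforms, $\psi-Q\psi$ has conditional mean zero given $(Q\varphi_1,\dots,Q\varphi_n)$. These vectors generate $\sigma(Q)$, which proves (4.1). ∎

### 4.2. Necessity From a Single Likelihood

**Theorem 1 (Necessity of transparency for valid inference).** *Fix one likelihood $\mathcal L$, and consider the analyst (2.1) who supposes $q$.*

*(a) The analyst is unbiased if and only if (3.1) holds.*

*(b) Assume one of the following.*

- *(B) For all $\beta,\beta'$ there is $C<\infty$ with $g_\beta\le Cg_{\beta'}$ almost everywhere.*
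- *(C) The densities $g_\beta$ are positive and form a complete family.*

*Then, for any one level $\alpha$ and any one estimand $h_0$, the analyst covers if and only if (3.1) holds. Without (B) or (C), this equivalence can fail.*

*(c) If $\mathcal L$ is complete, (3.1) is equivalent to the same identity for the mechanisms: for every $A\in\mathcal T$,*

$$\int_Ap(y\mid s)\,dy=\int_Ac(y)q(y\mid s)\,dy\qquad\text{for $\nu$-almost every }s. \tag{4.3}$$

*If $q$ is also complete, it is equivalent to $p=q$ almost everywhere. If $q$ is not complete, there is $p\ne q$ for which the analyst's posterior is exact in every model.*

*Proof.* (a) Let $M$ be the true law of $y$, and let $c$ be its density with respect to $m(y)\,dy$ on $\mathcal T$. Condition (4.1) says that for all $A\in\mathcal T$ and Borel $B$,

$$\int_B\int_Af_\beta\,dy\,\pi_0(d\beta)=\int_AQ_y(B)\,M(dy).$$

The right side equals $\int_AQ_y(B)\,c\,m\,dy=\int_B\int_Acg_\beta\,dy\,\pi_0(d\beta)$. Thus (4.1) is (3.1) with this $c$. Any $c$ satisfying (3.1) is this density, as integration over $\beta$ shows. Now apply Proposition 1.

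(b) Sufficiency follows from (a) and Proposition 1. Appendix A proves necessity, and Appendix B gives the counterexample.

(c) Integrating (4.3) against $\mathcal L$ gives (3.1). Conversely, if $A\subset\{c\le n\}$, the difference of the two sides of (4.3) is a bounded function of $s$ with mean zero under almost every $\beta$. It therefore vanishes, and monotone convergence handles general $A$.

If $\mathcal L$ and $q$ are complete, so is $g$. Taking $A$ to be the whole space in (3.1) gives $c=1$. Next, let $u$ be bounded with conditional mean zero given $\mathcal T$ under $m\,dy$. Then $\int uQ_y(B)m\,dy=0$ for all $B$, so $\int ug_\beta\,dy=0$ for almost every $\beta$, and $u=0$. Hence $\mathcal T$ contains every Borel set, and (4.3) gives $p=q$.

Finally, if $c\ne1$ witnesses that $q$ is incomplete, take $p=\frac12(1+c)q$. ∎

Condition (B) is mild. It holds for every likelihood if $q$ is $\epsilon$-differentially private on databases of $n$ records, with $C=e^{n\epsilon}$. It holds for every mechanism if $s$ takes finitely many values and $\mathcal L>0$. The latter case includes tables of bounded counts released with discrete Gaussian noise, swapping or postprocessing.

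Moreover, every data space carries a complete likelihood that satisfies (B) for all mechanisms at once. Take a positive probability density $\mu$, a generating algebra $\{S_j\}$, and a statistic $\xi(\beta)\in(0,1)$ with atomless law, and put

$$\mathcal L(\beta;s)=\mu(s)\Big[1+\sum_{j\ge1}2^{-j-1}\xi(\beta)^j\big(1_{S_j}(s)-\mu(S_j)\big)\Big].$$

The bracket lies in $[\frac12,\frac32]$, and completeness follows by comparing power series coefficients. If all likelihoods are allowed, as in Gong's theorem, part (b) therefore needs no condition on the mechanisms.

For additive noise, the completeness of $q$ is explicit. Let $G$ be $\mathbb R^d$ or $\mathbb Z^d$, with Lebesgue or counting measure. Frequencies for $\mathbb Z^d$ are taken modulo $2\pi$.

**Proposition 2.** *The mechanism $q(y\mid s)=\rho(y-s)$, with $s$ ranging over all of $G$, is complete if and only if the characteristic function $\hat\rho$ has no zero.*

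Appendix C gives the proof. The Gaussian, Laplace, double geometric and discrete Gaussian mechanisms all qualify. As an illustration, take a normal mean model and an analyst who supposes Gaussian noise. Unless the supposed mechanism is exactly the true one, the 95% interval for the mean undercovers for some prior. This is so even if the analyst overstates the noise variance.

## 5. The Price of an Undisclosed Noise Scale

Suppose now that the curator discloses only a family of possible noise distributions. The analyst may use any rule, but must be valid for every member of the family.

**Theorem 2 (Valid inference under obscure noise).** *Let $\mathcal L$ be a complete likelihood on $G$, and let $\mathcal R$ be a family of noise densities whose characteristic functions have no zeros. The following are equivalent.*

*(i) Every analyst who is unbiased under each $\rho\in\mathcal R$ reports the prior almost surely.*

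*(ii) There is no $\omega\ne0$ at which all the $\hat\rho(\omega)$, $\rho\in\mathcal R$, coincide.*

The proof is in Appendix C. For each of the four mechanisms above, $\hat\rho(\omega)$ is strictly decreasing in the noise scale when $\omega\ne0$. Two candidate scales, however close, thus leave no unbiased use of the release.

In practice a small bias is tolerable, and the question becomes quantitative. Let

$$\beta\sim N(0,V),\qquad s\mid\beta\sim N(\beta,v),\qquad y=s+u .$$

The noise $u$ is known to be Gaussian, or known to be Laplace, but its variance is known only to lie in $[\sigma_1^2,\sigma_2^2]$. The *risk* of an analyst is the largest value of $E\int(b-\beta)^2Q(db)$ over these variances. Let $R(\delta)$ be the infimum of the risk over analysts whose bias is at most $\delta$ at every such variance.

**Theorem 3 (The price of obscurity).** *For all $V,v>0$, $0<\sigma_1\le\sigma_2$ and $0<\delta\le1$,*

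$$R(\delta)\asymp\min\left\{V,\ v+\sigma_2^2+\frac{\sigma_2^2-\sigma_1^2}{\delta}\right\}, \tag{5.1}$$

*where the implied constants are absolute.*

The proof is in Appendix D. The term $v$ is sampling error, $\sigma_2^2$ is the cost of privacy, and the last term is the cost of withholding the mechanism. Its order is attained by an analyst who adds further noise of known distribution until the secret scale hardly matters, a device related to the noisy ABC of Fearnhead and Prangle (2012). No other analysis improves on it by more than a constant factor.

## 6. How Much Transparency Is Enough?

Theorem 1 says that a valid analyst must know the mechanism on whatever part of the release she uses, up to a factor that depends on the release alone. Theorem 3 says how precisely a noise variance must be published. When the prior is diffuse, the accuracy available under full transparency is retained, up to constants, exactly when $\sigma_2^2-\sigma_1^2=O(\delta(v+\sigma_2^2))$.

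These results concern analyses that combine a likelihood with a prior. They do not exclude conservative confidence intervals built for one particular purpose. The lower bound in Theorem 3 is proved for bias, and we have not proved its analogue for coverage. It also concerns a single scalar release. With many releases, the noise scale may be estimable from the data.

---

# Appendices

## Appendix A: Coverage Implies (3.1)

Under (B) or (C), each $g_\beta$ is positive almost everywhere. Put $r_\beta=f_\beta/g_\beta$ and

$$B_n(b)=\left\{\beta:\ |h_0(\beta)-h_0(b)|+\|f_\beta-f_b\|_1+\|g_\beta-g_b\|_1<1/n\right\}.$$

Let $\Theta$ be the set of $b$ with $\pi_0(B_n(b))>0$ for all $n$. Since $\mathbb R\times L^1\times L^1$ is separable, $\pi_0(\Theta)=1$. Set

$$a=\alpha/2,\qquad K=(1-a)/a>1,\qquad \kappa(A,B)=\min(A,KB)-\min(KA,B).$$

Suppose that an interval of length $A+B$ is cut at $A$, and that each of its two tails has length $a(A+B)$. Then the part of the left piece lying in the tails has length $\alpha A-a\kappa(A,B)$.

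**Step 1: Concentrated priors.** Take $b_1,\dots,b_k\in\Theta$ with $h_0(b_1)<\dots<h_0(b_k)$, and write $f_i,g_i,r_i$ for the corresponding functions. For weights $t_j\ge0$, let $A_i=\sum_{j\le i}t_jg_j$ and $B_i=\sum_{j>i}t_jg_j$. We claim that coverage implies

$$\int\sum_{i<k}(r_{i+1}-r_i)\,\kappa(A_i,B_i)\,dy\le0. \tag{A.1}$$

By homogeneity assume $\sum t_j=1$, and use the prior $\sum_jt_j\,\pi_0(\cdot\mid B_n(b_j))$. Let $x$ be the prior distribution function of $h_0$ evaluated at $h_0(\beta)$. It is uniform on $(0,1)$. For large $n$, the $k$ components correspond to consecutive intervals of lengths $t_j$. Let $j(x)$ index the interval containing $x$.

The true joint density of $(x,y)$ converges in $L^1$ to $f_{j(x)}(y)$, and the supposed one to $g_{j(x)}(y)$. Along a subsequence, the analyst's posterior distribution function of $x$ thus converges uniformly for almost every $y$. Its limit is continuous and strictly increasing. Up to null sets, the interval misses exactly when this distribution function, evaluated at the true $x$, falls outside $[a,1-a]$. The probability of a miss therefore converges to its value in the limiting model.

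Write $\kappa_i=\kappa(A_i,B_i)$, with $\kappa_0=\kappa_k=0$. In the limiting model, the $i$th piece has supposed mass $t_ig_i$, of which $\alpha t_ig_i-a\kappa_i+a\kappa_{i-1}$ lies in the tails. Multiply by $r_i$, sum over $i$, and integrate. The probability of a miss is $\alpha$ plus $a$ times the left side of (A.1), which proves the claim.

**Step 2: A telescoping argument.** Let $r,r',A,B\ge0$ be functions with $\int rA<\infty$ and $\int r'B<\infty$. Suppose that $\int(r'-r)\kappa(A,tB)\,dy\le0$ for all $t>0$, and put

$$N(t)=\int(r'-r)\min(A,tB)\,dy .$$

Then $-C\le N(t)\le Ct$ for some $C$, and the hypothesis reads $N(Kt)\le KN(t/K)$. Iterating in both directions gives

$$-CK^{-n}\le K^{-n}N(K^{2n}t)\le N(t)\le K^nN(K^{-2n}t)\le CtK^{-n}.$$

Hence $N\equiv0$.

Apply this to (A.1) with $k=2$. It gives $\int r_1\min(g_1,tg_2)=\int r_2\min(g_1,tg_2)$ for all $t$. First let $t\to\infty$. Then divide by $t$ and let $t\to0$. By monotone convergence,

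$$\int r_b\,g_{b'}\,dy=1\qquad\text{for all }b,b'\in\Theta\text{ with }h_0(b)\ne h_0(b'). \tag{A.2}$$

For fixed $b$, this holds for almost every $b'$. Under (C) it follows that $r_b=1$, which proves (3.1). From now on assume (B).

**Step 3: Isolating one cut.** Fix $b_1,\dots,b_k$ as in Step 1, and fix $i<k$. Let $C$ bound all the ratios $g_j/g_l$. For $0\le u_j,v_j\le1/(kCK)$, put

$$A=g_i+\sum_{j<i}u_jg_j,\qquad B=g_{i+1}+\sum_{j>i+1}v_jg_j .$$

Choose the weights in (A.1) so that $A_i=A$ and $B_i=tB$, with $t>0$ arbitrary. For $j<i$ we have $KA_j\le g_i\le B_j$, so $\kappa_j=(1-K)A_j$. For $j>i$ we have $KB_j\le tg_{i+1}\le A_j$, so $\kappa_j=(K-1)B_j$. These terms are linear in the $g_l$, and they integrate to zero by (A.2).

Only the $i$th term of (A.1) remains, and Step 2 gives

$$\int(r_{i+1}-r_i)\,A\,\min(1,tB/A)\,dy=0\qquad\text{for all }t>0 .$$

A finite signed measure on a compact subset of $(0,\infty)$ that annihilates all the functions $x\mapsto\min(1,tx)$ is zero. With $x_j=g_j/g_i$, it follows that for every $n\ge2$,

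$$\int\Big(x_{i+1}+\sum_{j>i+1}v_jx_j\Big)^n\Big(1+\sum_{j<i}u_jx_j\Big)^{1-n}(r_{i+1}-r_i)\,g_i\,dy=0 .$$

The $x_j$ are bounded, so we may expand in $u$ and $v$. The coefficients show that $(r_{i+1}-r_i)g_i\,dy$ annihilates every monomial in the $x_j$ that is divisible by $x_{i+1}^2$. By the Weierstrass theorem, and since $x_{i+1}$ is bounded away from zero, this measure vanishes on the $\sigma$-field generated by the ratios.

Multiplying by $g_l/g_i$ and summing over adjacent pairs, we find that $(r_j-r_{j'})g_l\,dy$ vanishes on that $\sigma$-field for all $j,j',l$.

**Step 4: Passing to $\mathcal T$.** Choose $b_1,b_2,\ldots\in\Theta$ with distinct values of $h_0$, such that the $g_{b_j}$ are $L^1$-dense in $\{g_b:b\in\Theta\}$. Independent draws from $\pi_0$ have these properties almost surely.

For $b\in\Theta$, the function $g_b/m$ is the limit in $L^1(m\,dy)$ of $Q_y(B_n(b))/\pi_0(B_n(b))$, so it is $\mathcal T$-measurable. Conversely, each integral $\int_Bg_\beta\,\pi_0(d\beta)$, including $m$, lies in the closed span of the $g_{b_j}$. Hence the ratios $g_{b_j}/g_{b_1}$ generate $\mathcal T$ up to null sets.

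For almost every $\beta$, Step 3 applies to $\beta,b_1,\dots,b_k$, suitably ordered, for every $k$. Thus $r_\beta$ and $r_{b_1}$ have the same conditional expectation $c$ given $\mathcal T$ under $g_{b_1}dy$. Multiplying by the $\mathcal T$-measurable ratio $g_\beta/g_{b_1}$ gives (3.1). ∎

## Appendix B: Exact Coverage Without (3.1)

Let $\pi_0$ be uniform on $(0,1)$, let $h_0(\beta)=\beta$, and let $s\in\{1,2,3\}$ indicate the third of the interval that contains $\beta$. The release is $y=(y_1,y_3)\in\mathbb R^2$. Put $x_1=e^{y_1}$, $x_2=1$ and $x_3=e^{y_3}$. Let $g_2$ be the $N((-2,-2),4I)$ density, and set $q(\cdot\mid i)=g_i=x_ig_2$. This is a Gaussian mechanism.

For complex $z$ with $z_1+z_2+z_3=1$, write $d(z_j)=K^{z_j}-K^{1-z_j}$ and define

$$\widehat W_1(z)=\frac{e^{z_1^2+z_3^2}\,d(z_3)}{\Gamma(-z_2)\Gamma(-z_3)\Gamma(1+z_3)},\qquad \widehat W_2(z)=\frac{e^{z_1^2+z_3^2}\,d(z_1)}{\Gamma(-z_1)\Gamma(-z_2)\Gamma(1+z_1)} .$$

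These are entire functions of $(z_1,z_3)=\sigma+i\tau$. Since $1/\Gamma$ has order one, they are bounded by $C\exp(\frac32|\sigma|^2-\frac12|\tau|^2)$. By Laplace inversion, $\widehat W_j(z)=\int x_1^{z_1}x_3^{z_3}W_j(y)\,dy$ for nonzero real functions $W_j$. Inverting along $\sigma=y/3$ gives $|W_j(y)|\le C'e^{-|y|^2/6}$, so $W_j/g_2$ is bounded. The factor $1/\Gamma(-z_2)$ vanishes at $z_2=0$ and $z_2=1$, so $\int x_iW_j\,dy=0$ for all $i,j$.

For small $\theta>0$, put

$$r_1=1-\theta W_1/g_2,\qquad r_2=1,\qquad r_3=1+\theta W_2/g_2 .$$

Then $p(\cdot\mid i)=r_ig_i$ is a mechanism. The likelihood ratios determine $y$ and the $r_i$ differ, so (3.1) fails.

Consider any prior with masses $t_1,t_2,t_3$ on the three thirds. The computation in Step 1 is now exact, and the probability of a miss is $\alpha+a\theta(I_1+I_2)$, where

$$I_1=\int W_1\,\kappa(t_1x_1,\ t_2+t_3x_3)\,dy,\qquad I_2=\int W_2\,\kappa(t_1x_1+t_2,\ t_3x_3)\,dy .$$

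By continuity we may take all $t_i>0$. Dirichlet's integral and Mellin inversion in $(t_2,t_3)$ give

$$\int W_1\,(t_1x_1-t_2-t_3x_3)_+\,dy=\frac1{(2\pi)^2}\int t_1^{z_1}t_2^{z_2}t_3^{z_3}\,\widehat W_1(z)\,\frac{\Gamma(-z_2)\Gamma(-z_3)}{\Gamma(1+z_1)}\,d\tau,$$

along any vertical plane with $\operatorname{Re}z_2,\operatorname{Re}z_3<0$. Now $\kappa(A,B)=(1-K)A+(KA-B)_+-(A-KB)_+$, and the linear term integrates to zero. Therefore

$$I_1=\frac1{(2\pi)^2}\int t_1^{z_1}t_2^{z_2}t_3^{z_3}\,\frac{e^{z_1^2+z_3^2}\,d(z_1)\,d(z_3)}{\Gamma(1+z_1)\Gamma(1+z_3)}\,d\tau .$$

The integrand is entire and decays rapidly, so the choice of plane is immaterial. Since $\kappa(A,B)=-\kappa(B,A)$, the same computation with the indices 1 and 3 exchanged gives $I_2=-I_1$. Coverage is exactly $1-\alpha$ for every prior. ∎

## Appendix C: Additive Noise

We use Wiener's Tauberian theorem in the following form (Rudin, 1962, Section 7.2). Let $k$ be bounded on $G$, and suppose that $k*F=0$ for every $F$ in a family of integrable functions. If their Fourier transforms have no common zero, then $k=0$ almost everywhere. If their only common zero is the origin, then $k$ is almost everywhere constant. Write $\check\rho(u)=\rho(-u)$.

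*Proof of Proposition 2.* If $\hat\rho(\omega)=0$, then $c(y)=1+\cos(\omega\cdot y)$ witnesses incompleteness.

Conversely, suppose that $\hat\rho$ has no zero, $c\ge0$ and $c*\check\rho=1$. Let $\varphi$ be a continuous, compactly supported probability density. Then $c*(\check\rho*\varphi)=1$, and $\check\rho*\varphi$ is bounded below on some ball. The integrals of $c$ over translates of that ball are thus uniformly bounded, so $c*\varphi$ is bounded. Wiener's theorem gives $c*\varphi=1$ for all such $\varphi$, whence $c=1$. ∎

The Gaussian and Laplace characteristic functions are positive, and strictly decreasing in the scale for $\omega\ne0$. The same is true of the double geometric and discrete Gaussian ones, which in each coordinate are respectively

$$\Big[1+\frac{2e^{-\epsilon}(1-\cos\omega)}{(1-e^{-\epsilon})^2}\Big]^{-1}\qquad\text{and}\qquad\prod_{n\ge1}\Big[1-\frac{2x_n(1-\cos\omega)}{(1+x_n)^2}\Big],\quad x_n=e^{-(2n-1)/(2\sigma^2)} .$$

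The second formula is Jacobi's triple product.

*Proof of Theorem 2.* Suppose that (ii) fails at $\omega$. Draw a bit that equals one with probability $\frac12(1+\cos\omega\cdot y)$. Given $s$, this probability is $\frac12(1+\operatorname{Re}\,e^{i\omega\cdot s}\hat\rho(\omega))$. It is the same for all $\rho\in\mathcal R$, and it is not constant in $s$. The posterior given the bit is therefore unbiased under every $\rho$. By completeness of $\mathcal L$ it is not the prior, so (i) fails.

Now assume (ii), and take an analyst who is unbiased under all of $\mathcal R$. For a measurable set $A$ of reports, let $k_A(y)=P(Q\in A\mid y)$. Fix $\rho_1,\rho_2\in\mathcal R$. Let $M_j$ be the law of $Q$ under $\rho_j$, and let $c_j$ be its density with respect to $M=M_1+M_2$. By Proposition 1, for all Borel $B$,

$$E_1\big[1_B(\beta)1_A(Q)\,c_2(Q)\big]=\int_AQ(B)\,c_1c_2\,dM=E_2\big[1_B(\beta)1_A(Q)\,c_1(Q)\big].$$

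Completeness of $\mathcal L$ gives, for almost every $s$,

$$E_1[1_A(Q)c_2(Q)\mid s]=E_2[1_A(Q)c_1(Q)\mid s]. \tag{C.1}$$

Take $A=\{c_1\ge\theta c_2\}$ with $\theta>1$. Since $c_1+c_2=1$, (C.1) implies $k_A*\check\rho_1\ge\theta\,k_A*\check\rho_2$.

Choose $\lambda<1$ and $\zeta>0$ so that $\gamma=\int e^{-\zeta|u|}\rho_2(u)\,du$ satisfies $\theta\lambda\gamma>1$, and put

$$U=\sum_{n\ge0}\lambda^n\,e^{-\zeta|\cdot|}*\rho_1^{*n}.$$

This function is positive and integrable, and $U*\rho_1\le U/\lambda$. Also $U(y-u)\ge e^{-\zeta|u|}U(y)$, so $U*\rho_2\ge\gamma U$. Integrating the inequality for $k_A$ against $U$ gives $\int k_AU\ge\theta\lambda\gamma\int k_AU$. Hence $k_A=0$ almost everywhere and $M(A)=0$.

It follows that $c_1\le c_2$. Both integrate to one, so $c_1=c_2=\frac12$. Now (C.1) says that $k_A*(\check\rho_1-\check\rho_2)=0$ for every $A$ and every pair in $\mathcal R$. By (ii) and Wiener's theorem, each $k_A$ is constant. So $Q$ is independent of $\beta$, and (4.1) gives $Q=\pi_0$. ∎

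## Appendix D: Proof of Theorem 3

Let $\Delta=\sigma_2^2-\sigma_1^2$. Noise of variance $\sigma^2\ge\sigma_1^2$ is distributed as noise of variance $\sigma_1^2$ plus an independent symmetric variable $D$ of variance $\sigma^2-\sigma_1^2$. In the Gaussian case, $D$ is Gaussian. In the Laplace case, $D$ is zero with probability $\sigma_1^2/\sigma^2$ and otherwise Laplace with variance $\sigma^2$. Its characteristic function is respectively

$$\chi(\omega)=e^{-(\sigma^2-\sigma_1^2)\omega^2/2}\qquad\text{or}\qquad\chi(\omega)=\frac{1+\sigma_1^2\omega^2/2}{1+\sigma^2\omega^2/2}.$$

**Upper bound.** Reporting the prior is unbiased and has risk $2V$.

Alternatively, put $\tau^2=\sigma_2^2+2\Delta/\delta$. Add independent noise with density $\ell(x)=e^{-|x|/\tau}/(2\tau)$ to $y$, and report the posterior given the sum $y'$, computed as if the variance were $\sigma_1^2$. We have $\ell(x-D)\le\ell(x)e^{\operatorname{sign}(x)D/\tau}$. In both cases $Ee^{\pm D/\tau}\le1+\Delta/\tau^2\le1+\delta/2$.

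For every prior, the true joint density of $(\beta,y')$ is therefore at most $1+\delta/2$ times the supposed one. The two laws are within $\delta/2$ in total variation, so the bias is at most $\delta$. The risk is at most

$$(1+\delta/2)\cdot2\,(v+\sigma_1^2+2\tau^2)\le12\,(v+\sigma_2^2+\Delta/\delta).$$

**Lower bound.** Take any analyst with bias at most $\delta$ at both endpoints, and let $R$ be the risk. Subscripts 1 and 2 refer to the variances $\sigma_1^2$ and $\sigma_2^2$.

A draw from $Q$ is an estimator of $\beta$. By the van Trees inequality (Gill & Levit, 1995), its mean squared error is at least $1/(1/V+I)$, where $I$ is the Fisher information in $y$. At variance $\sigma_2^2$ we have $I\le\min(1/v,\,2/\sigma_2^2)$. Hence

$$R\ge\tfrac16\min(V,\ v+\sigma_2^2). \tag{D.1}$$

Put $H=\min(V,\Delta/\delta)$. It remains to show that $H\le5400R$. If $H<900\sigma_2^2$, this follows from (D.1). Otherwise set $\omega=30/\sqrt H$, so that $\omega\sigma_2\le1$.

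For $|\varphi|\le1$, apply Definition 1 with $w=1\pm\varphi/2$ and $h=1/(2w)$. This gives

$$\left|E_j\frac{\varphi-Q\varphi}{2\pm Q\varphi}\right|\le3\delta .$$

Subtracting the two expectations, with $\gamma(x)=2x/(4-x^2)$, we obtain

$$\left|E_j\big[(\varphi-Q\varphi)\,\gamma(Q\varphi)\big]\right|\le6\delta. \tag{D.2}$$

Let $X=\int e^{i\omega b}Q(db)$ and $Z=\gamma(\operatorname{Re}X)+i\gamma(\operatorname{Im}X)$. Then $|Z|\le1$ and $\frac12|X|^2\le\operatorname{Re}(X\bar Z)\le1$. Define

$$a_j=\operatorname{Re}E_j\big[e^{i\omega\beta}\bar Z\big],\qquad b_j=\operatorname{Re}E_j\big[X\bar Z\big].$$

Applying (D.2) to $\cos\omega\beta$ and $\sin\omega\beta$ gives $|a_j-b_j|\le12\delta$.

Next we compare the two noise levels. Take $D$ and $\chi=\chi(\omega)$ for $\sigma=\sigma_2$, and let $\phi$ be the $N(0,V)$ density. It satisfies $\|\phi'\|_1\le V^{-1/2}$ and $\|\phi''\|_1\le2/V$. Put $F(x)=E_1[\bar Z\mid\beta=x]$, so that $|F|\le1$. Passing from level 1 to level 2 replaces $\beta$ by $\beta+D$ in the release, so

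$$a_2-\chi a_1=\operatorname{Re}\int e^{i\omega x}F(x)\,E\Big[e^{-i\omega D}\big(\phi(x-D)-\phi(x)\big)\Big]dx .$$

The difference $\phi(\cdot-D)-\phi$ equals $-D\phi'$ up to a remainder of $L^1$ norm at most $D^2\|\phi''\|_1/2$. Since $ED=0$, we also have $|E[De^{-i\omega D}]|\le\omega\Delta$. Therefore

$$|a_2-\chi a_1|\le\Delta\big(\omega/\sqrt V+1/V\big).$$

The same argument at frequency zero, with $\operatorname{Re}(X\bar Z)$ in place of $\bar Z$, gives $|b_2-b_1|\le\Delta/V$. Consequently,

$$(1-\chi)b_1=(b_1-b_2)+(b_2-a_2)+(a_2-\chi a_1)+\chi(a_1-b_1)\le24\delta+\Delta\big(\omega/\sqrt V+2/V\big).$$

For both noise families, $1-\chi\ge(\Delta\omega^2/2)/(1+\sigma_2^2\omega^2/2)\ge\Delta\omega^2/3$. Hence

$$b_1\le\frac{72\delta}{\Delta\omega^2}+\frac{3}{\omega\sqrt V}+\frac{6}{\omega^2V}\le\frac{78}{900}+\frac1{10}<\frac14,$$

and so $E_1|X|^2\le\frac12$. Finally,

$$1-|X|^2=\iint\big(1-\cos\omega(b-b')\big)\,Q(db)\,Q(db')\le\omega^2\operatorname{Var}(Q).$$

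It follows that $R\ge E_1\operatorname{Var}(Q)\ge1/(2\omega^2)=H/1800$. Together with (D.1), this proves (5.1). ∎
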